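\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\hP}{\widehat P}
\newcommand{\bY}{\mathbf Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}{\mathrm{av}}

\title{Particle Filters with Exponentially Many Particles:\\
\Large High-Dimensional Limits and Phase Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study particle filters for a hidden Markov model with $d$ independent coordinates, run over several observation times with $N\approx e^{\gamma d}$ particles. By counting lineages on a logarithmic scale, we show that the bootstrap filter follows a deterministic recursion as $d\to\infty$. For every $\gamma>0$, this recursion gives the exponential error of the likelihood estimate and the limiting law of a particle. We then find the smallest error that any choice of proposals and resampling rules can attain. It is the value of a convex problem: find the law closest to the posterior under which the path never holds more than $\gamma$ nats of information about future observations. In particular, no proposal and no resampling rule removes the curse of dimensionality, and subexponentially many particles do no better than one at leading order.
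\end{abstract}

\tableofcontents

\section{Introduction}

A particle filter approximates the conditional law of a hidden signal by $N$ simulated trajectories, which are in turn extended at random and resampled according to their fit to the latest observation~\cite{GSS}. The method is consistent as $N\to\infty$, but it performs badly in high dimension. For a single update, this was explained in~\cite{BBL,BLB,SBBA}: unless $N$ is exponential in the dimension, one particle takes all the weight. Chatterjee and Diaconis~\cite{CD} later found the sharp sample size for one step of importance sampling.

A filter makes many updates, however, and its designer may choose both the proposals and the resampling rule. Whether this freedom can remove the exponential cost has been debated~\cite{vL,SBM}. In their review of the question, Surace, Kutschireiter and Pfister~\cite[Section 1.1]{SKP} record the conjecture that carefully built proposals could do so. They also note that a resampling scheme with this effect had not been excluded, the arguments against one being mostly heuristic. The underlying problem is to determine how well a filter can perform with a given number of particles. We solve it, to leading exponential order, for discrete-time models with independent coordinates, which are the usual benchmark in this literature.

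Our approach comes from the work of Desmarais, Schertzer and Talyig\'as~\cite{DST} on branching random walks with Gibbs selection. They describe a population by the exponents of its local particle counts. On this scale sums become maxima, negative exponents are cut off, and the random dynamics becomes a deterministic free boundary problem. A particle filter is also a population under Gibbs selection, and we apply their idea on the space of empirical laws of lineages.

\subsection{The model}

Fix a horizon $n$. We first describe one coordinate, a process $(X_t,Y_t)_{t\le n}$ with values in a product $E\times F$ of standard Borel spaces. The state $X_1$ has law $M_1$. Given $(X_{1:t},Y_{1:t-1})$, the observation $Y_t$ has a strictly positive density $g_t(X_t,\cdot)$ with respect to a $\sigma$-finite measure. Given $(X_{1:t},Y_{1:t})$, the state $X_{t+1}$ has law $M_{t+1}(X_t,\cdot)$. Both $g_t$ and $M_t$ may depend on $Y_{1:t-1}$.

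Let $P_t$ and $\hP_t$ be the conditional laws of the path $X_{1:t}$ given $Y_{1:t-1}$ and given $Y_{1:t}$, respectively. Writing $p$ for densities of the observations, we have
\begin{equation}\label{eq:bayes}
\hP_t=w_tP_t,\qquad P_{t+1}=\hP_t\otimes M_{t+1},\qquad\text{where}\quad w_t(x):=\frac{g_t(x_t,Y_t)}{p(Y_t\mid Y_{1:t-1})}.
\end{equation}

The $d$-dimensional model consists of $d$ independent copies of this process. Bold letters denote $d$-dimensional objects. Thus $\bY$ is the full data, and bold kernels and densities are products over the coordinates. Let $Z_t$ be the likelihood of $\bY_{1:t}$. The \emph{bootstrap filter} maintains $N$ paths $\zeta_t^1,\dots,\zeta_t^N\in(E^d)^t$. It starts from $N$ independent samples of $\mathbf M_1$ and alternates two steps.
\begin{description}
\item[Selection.] Draw $N$ parents independently from the current paths, with probabilities proportional to $\mathbf g_t$, or equivalently to $\mathbf w_t$.
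\item[Mutation.] Extend each of them independently with the kernel $\mathbf M_{t+1}$.
\end{description}
Its estimate of $Z_t$ is $Z_t^N:=\prod_{s\le t}N^{-1}\sum_i\mathbf g_s(\zeta^i_s,\bY_s)$. We set $W_0:=1$ and
\[
W_t:=Z_t^N/Z_t,\qquad \Lambda_t:=-\frac1d\log W_t .
\]
We call $\Lambda_t$ the \emph{loss}. Since $\E W_t=1$, a positive loss means that the estimate is exponentially smaller than its mean.

\subsection{High-dimensional limit}

\noindent{\bf Moment assumption.} Throughout, we assume that for some $\theta>0$,
\begin{equation}\label{eq:H}
\E\int w_t^{-\theta}\,dP_t<\infty\qquad\text{for all }t\le n .
\end{equation}
This holds if the functions $\log g_t$ are bounded. It also holds for linear Gaussian models with nondegenerate observation noise, where $\log w_t$ is a quadratic function of Gaussian variables.

\medskip
\noindent{\bf Admissible laws.} Let $\cQ_k$ be the set of laws of a pair $(x_{1:k},y_{1:k})$ for which $y_{1:k}$ is distributed as $Y_{1:k}$. We identify such a law with the conditional law of the path given the observations. In this way $P_k$ and $\hP_k$ belong to $\cQ_k$, and $\hP_k$ is the true law of $(X_{1:k},Y_{1:k})$. For $Q\in\cQ_k$ and $t\le k$, let $Q_t$ be the marginal law of $(x_{1:t},y_{1:k})$. We write $H(\cdot|\cdot)$ for relative entropy, so that $H(Q_t|P_t)$ is the relative entropy of the conditional laws of $x_{1:t}$, averaged over $y_{1:k}$.

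Given $\gamma>0$, set $\ell_0:=0$ and define recursively
\begin{equation}\label{eq:rec}
\begin{aligned}
\cA_k&:=\big\{Q\in\cQ_k:\ H(Q_t|P_t)\le\gamma+\ell_{t-1}\ \text{ for all }t\le k\big\},\\
\ell_k&:=\min_{Q\in\cA_k}H(Q|\hP_k).
\end{aligned}
\end{equation}
Lemma~\ref{lem:slater} shows that the minimum is finite and is attained at a unique law $Q^{(k)}$.

\begin{thm}\label{thm:main}
Suppose that $d\to\infty$ and $d^{-1}\log N\to\gamma>0$. For every $k\le n$, the bootstrap filter satisfies the following.
\begin{enumerate}
\item[(a)] The loss $\Lambda_k$ converges to $\ell_k$ in $L^1$.
\item[(b)] Draw one path from $\zeta_k^1,\dots,\zeta_k^N$ with probabilities proportional to $\mathbf w_k$. The joint law of its first coordinate and of the observations of that coordinate converges to $Q^{(k)}$ in total variation.
\end{enumerate}
\end{thm}

\noindent{\bf Heuristics.} Define the type of a lineage as the empirical law, over the $d$ coordinates, of its path and the observations. Sanov's theorem suggests that the number of lineages at time $t$ with type close to $Q_t$ is about $e^{d\,u_t(Q)}$, where
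\[
u_t(Q)=\gamma+\ell_{t-1}-H(Q_t|P_t).
\]
The term $\ell_{t-1}$ appears because the filter divides by its own estimate of the likelihood. If $u_t(Q)<0$, then no such lineage is present, and none of its descendants can appear later. The log-profile of the population, in the sense of~\cite{DST}, is therefore $u_k$ on $\cA_k$ and $-\infty$ elsewhere. Selection changes this profile to $\gamma+\ell_k-H(Q|\hP_k)$. Its maximum must equal $\gamma$, because there are $N$ particles, and this determines the free boundary $\ell_k$.

\subsection{Optimal schemes and the phase transition}

We now allow arbitrary proposals and resampling rules.

\begin{defn}\label{def:scheme}
A \emph{particle scheme} of size $N$ consists of paths $\zeta_t^1,\dots,\zeta_t^N\in(E^d)^t$, $t\le n$, with two properties. The paths at time $t$ are measurable functions of $\bY_{1:t}$ and of a random seed independent of $\bY$. Each path at time $t$ extends some path at time $t-1$.

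The scheme is \emph{proper} if it also returns weights $\omega^i\ge0$, which are functions of $\bY$ and the seed, such that for all measurable $f\ge0$,
\begin{equation}\label{eq:proper}
\E\Big[\sum_{i=1}^N\omega^if(\zeta_n^i)\ \Big|\ \bY\Big]=Z_n\int f\,d\widehat{\mathbf P}_n .
\end{equation}
Its loss is $\Lambda:=-d^{-1}\log W$, where $W:=\sum_i\omega^i/Z_n$.
\end{defn}

Condition~\eqref{eq:proper} is the usual unbiasedness property of sequential Monte Carlo~\cite{DM}. It allows proposals that depend on the latest observation and on the whole ensemble, auxiliary weights, and every unbiased resampling rule. We put no limit on the computation that a scheme performs.

For $Q\in\cQ_n$, let $J_t(Q)$ be the conditional mutual information $I(x_{1:t};y_{t+1:n}\mid y_{1:t})$ under $Q$, with $J_n=0$. For $\gamma\ge0$, define
\begin{equation}\label{eq:opt}
\ell^*_n(\gamma):=\min\big\{H(Q|\hP_n):\ Q\in\cQ_n,\ J_t(Q)\le\gamma\ \text{ for all }t\le n\big\}.
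\end{equation}
This minimum is also finite and uniquely attained (Section~\ref{sec:conv}).

\begin{thm}\label{thm:opt}
\begin{enumerate}
\item[(a)] For all $d$ and $N$, every proper scheme satisfies $\E\Lambda\ge\ell_n^*(d^{-1}\log N)$. For any scheme, proper or not, and any way of choosing a path $\zeta$ from its final list, the law of $(\zeta,\bY)$ has relative entropy at least $d\,\ell_n^*(d^{-1}\log N)$ with respect to the true law of signal and data.
\end{enumerate}
Suppose now that $d\to\infty$ and $d^{-1}\log N\to\gamma\ge0$.
\begin{enumerate}
\item[(b)] Every sequence of proper schemes satisfies $\P(\Lambda\le\ell_n^*(\gamma)-\delta)\to0$ for all $\delta>0$.
\item[(c)] There is a sequence of proper schemes with $\Lambda\to\ell_n^*(\gamma)$ in $L^1$. If $\gamma=0$, a single particle suffices.
\end{enumerate}
\end{thm}

Both limits undergo a phase transition. Define
\[
\gamma_c:=\max_{t\le n}I(X_t;Y_{t:n}\mid Y_{1:t-1}),\qquad
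\gamma_c^*:=\max_{t\le n}I(X_t;Y_{t+1:n}\mid Y_{1:t}).
\]

\begin{thm}\label{thm:transition}
\begin{enumerate}
\item[(a)] We have $\ell_n=0$ if and only if $\gamma\ge\gamma_c$, and $\ell^*_n(\gamma)=0$ if and only if $\gamma\ge\gamma_c^*$.
\item[(b)] Let $0<\gamma<\gamma_c$, and let $k$ be the first time with $\ell_k>0$. There is a bounded function $f$ of $(x_k,y_{1:k})$ such that $Q^{(k)}(f)>\hP_k(f)$. Hence, at time $k$, the bootstrap filter is asymptotically biased even for the current state of a single coordinate.
\end{enumerate}
\end{thm}

\begin{rmk}
The fully adapted filter of~\cite{PS} is the bootstrap filter of the model $(X_{t-1},Y_t)_{t\le n}$, with $X_0$ a constant. This model is of the form considered here, and it inherits~\eqref{eq:H} by Jensen's inequality. Theorem~\ref{thm:main} therefore covers that filter too, and its critical value is $\gamma_c^*$.
\end{rmk}

\noindent{\bf A Gaussian example.} Let $p>0$ and $q:=p^2/(1+p)$. Let $X_1\sim\mathcal N(0,p)$, let $X$ have independent $\mathcal N(0,q)$ increments, and let $Y_t$ be $X_t$ plus independent $\mathcal N(0,1)$ noise.

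\begin{prop}\label{prop:gauss}
In this model the following hold as $n\to\infty$.
\begin{enumerate}
\item[(i)] $\gamma_c\uparrow\frac12\log(2+p)$ and $\gamma_c^*\uparrow\gamma_\infty:=\frac12\log\frac{2+p}{1+p}$.
\item[(ii)] $\displaystyle \frac{\ell_n^*(0)}n\to\frac{p(2+p)}{2(1+p)^3}$.
\item[(iii)] For $0\le\gamma<\gamma_\infty$, we have $\displaystyle\liminf\frac{\ell_n^*(\gamma)}n\ge\frac{q^2\,(e^{-\gamma}-e^{-\gamma_\infty})^2}{2(1+p)(1+q)^2}>0$.
\end{enumerate}
\end{prop}

\noindent{\bf Interpretation.} The constant $\gamma_c^*$ is positive whenever the current state says something about future observations that past observations do not. In every such model, each proper scheme with subexponentially many particles underestimates the likelihood by an exponential factor, with high probability. This answers the question reviewed in~\cite{SKP} in the negative. The reason is that the final path has an ancestor among $N$ candidates fixed before the future was seen, so it can hold at most $\log N$ nats of information about that future. Theorem~\ref{thm:opt}(c) shows that this is the only obstruction.

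A one-step analysis can miss almost all of the cost. In the Gaussian example, one update of the bootstrap filter involves $I(X_t;Y_t\mid Y_{1:t-1})=\frac12\log(1+p)$ nats per coordinate, which vanishes as $p\to0$. Yet $\gamma_\infty\to\frac12\log2$, so about $2^{d/2}$ particles are needed over long horizons, however mild each update is. The proof of (ii) also identifies the best single-particle proposal. It pulls the particle towards the filter mean, and it differs from the classical ``optimal proposal''.

\subsection{Open questions and related work}

\noindent{\bf Sample size.} The results of~\cite{BBL,BLB,SBBA,CD} concern one importance sampling step, and~\cite{SBM} compares proposals through the variance of their weights. For many steps, Golowich et al.~\cite{Gol} give sufficient sample sizes in terms of $\chi^2$-divergences and of tails of density ratios. They also prove a lower bound of order $\log n/\log\log n$ for filters without lookahead, in a different regime where these ratios are bounded. The critical values in Theorem~\ref{thm:transition}(a) are in the spirit of~\cite{CD,Gol}. The main contributions here are the exact limits below the critical values and the optimization over all schemes. We know of no earlier result of either kind for a filter with several updates.

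\medskip
\noindent{\bf Sources of the method.} Besides~\cite{DST}, logarithmic limits with a cut-off appear in~\cite{DuMa}, and a positivity constraint along lineages appears in~\cite{CMMT}. Nested entropy constraints like those in~\eqref{eq:rec} occur in the generalized random energy model of Bolthausen and Kistler~\cite{BK}. There the bounds are given in advance, whereas here they depend on the earlier losses. As in~\cite{DST}, convexity lets us avoid exponents that are exactly zero. The truncation in Lemma~\ref{lem:survive} is a multi-step form of that in~\cite{CD}, and is related to channel resolvability~\cite{HV}. The bound of relative entropy by the loss, in Lemma~\ref{lem:ent}, is known from variational sequential Monte Carlo~\cite{NLRB}. The reduction to one coordinate is the standard converse argument of rate distortion theory~\cite{CT}.

\medskip
\noindent{\bf What remains open.} Our limits are for independent coordinates and a fixed horizon, although Theorem~\ref{thm:opt}(a) with $d=1$ applies to any model satisfying~\eqref{eq:H}. We do not treat continuous time, which is the main setting of~\cite{SKP}. We expect that $\ell_n/n$ converges for stationary mixing models, but we have not proved it. Finally, Definition~\ref{def:scheme} excludes algorithms that rewrite the past of a path or splice coordinates of different particles, such as the local filters of~\cite{RvH}. Theorem~\ref{thm:opt} also says nothing about the accuracy of unweighted filters for the current state alone.

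\subsection{Outline of the paper}

Section~\ref{sec:boot} proves Theorem~\ref{thm:main}. A second moment argument shows that lineages with positive exponents are present, and an entropy argument shows that the output is nearly admissible. Section~\ref{sec:opt} uses the same tools to prove Theorem~\ref{thm:opt}. Section~\ref{sec:trans} contains the proofs of Theorem~\ref{thm:transition} and Proposition~\ref{prop:gauss}.

\subsection{Some notation}

We write $Q(f)=\int f\,dQ$, $a_+=\max(a,0)$ and $a_-=\max(-a,0)$. Relative entropy is jointly convex, is lower semicontinuous in total variation, and decreases under taking marginals. We also use the chain rule, Pinsker's inequality and the following three facts.
\begin{enumerate}
\item[(E1)] $H(Q|R)=\sup_f\{Q(f)-\log R(e^f)\}$, the supremum being over bounded measurable $f$. The bound $Q(f)\le H(Q|R)+\log R(e^f)$ also holds if $f$ is nonnegative or $Q$-integrable.
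\item[(E2)] If $R$ is a law on a $d$-fold product with marginals $R^1,\dots,R^d$, then $H(R|\bigotimes_jS^j)\ge\sum_jH(R^j|S^j)$. In particular $H(R|S^{\otimes d})\ge d\,H(R^{\av}|S)$, where $R^{\av}:=d^{-1}\sum_jR^j$.
\item[(E3)] (Csisz\'ar~\cite[Theorems 2.1 and 2.2]{Cs}.) Let $\cA$ be a convex set of laws, closed in total variation, on which $H(\cdot|R)$ is not identically infinite. Then $H(\cdot|R)$ has a unique minimizer $Q^*$ on $\cA$, and $H(Q|R)\ge H(Q|Q^*)+H(Q^*|R)$ for all $Q\in\cA$.
\end{enumerate}

\section{The bootstrap filter on a logarithmic scale}\label{sec:boot}

\subsection{Technical lemmas}

\begin{lem}\label{lem:finite}
If $Q\in\cQ_k$ and $H(Q|P_k)<\infty$, then $\log w_k$ is $Q$-integrable and
\[
H(Q|\hP_k)=H(Q|P_k)-Q(\log w_k)<\infty .
\]
\end{lem}

\begin{proof}
Apply (E1) with $R=P_k$ to $(\log w_k)_+$ and to $\theta(\log w_k)_-$. Their exponential moments are finite, because $P_k(w_k)=1$ and by~\eqref{eq:H}. The identity then follows from~\eqref{eq:bayes}.
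\end{proof}

\begin{lem}\label{lem:slater}
For each $k\le n$, the minimum in~\eqref{eq:rec} is finite and uniquely attained. Moreover, there is $Q^\circ\in\cQ_k$ with $H(Q^\circ|\hP_k)<\infty$ and $H(Q^\circ_t|P_t)<\gamma+\ell_{t-1}$ for all $t\le k$.
\end{lem}

\begin{proof}
The set $\cA_k$ is convex and closed. By Lemma~\ref{lem:finite} and (E3), it suffices to find a law satisfying the strict inequalities. For $k=1$, take $P_1$. Suppose that $Q^\circ$ works for $k$, and let $Q:=(1-\eps)Q^{(k)}+\eps Q^\circ$. By convexity, $Q$ satisfies the strict inequalities for $t\le k$, and $H(Q|\hP_k)<\gamma+\ell_k$ if $\eps$ is small. Regard $Q\otimes M_{k+1}$ as a kernel that does not depend on $y_{k+1}$. It satisfies the same inequalities for $t\le k$, and $H(Q\otimes M_{k+1}|P_{k+1})=H(Q|\hP_k)$. Hence it works for $k+1$.
\end{proof}

\begin{lem}\label{lem:ent}
Let $\zeta$ be a random path, $V>0$ a random variable and $S$ a probability measure. Suppose that $\E[Vf(\zeta,\bY)]\le S(f)$ for all $f\ge0$. Then the law $R$ of $(\zeta,\bY)$ satisfies $H(R|S)\le\E[-\log V]$.
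\end{lem}

\begin{proof}
Since $\E V\le1$, the expectation $\E\log V\in[-\infty,0]$ is well defined. For bounded $f$, Jensen's inequality gives $R(f)+\E\log V\le\log\E[Ve^{f(\zeta,\bY)}]\le\log S(e^f)$. Now use (E1).
\end{proof}

\subsection{Lineages with positive exponents survive}\label{sec:system}

We work with a general particle system, which we will need again in Section~\ref{sec:constr}. For $t\le k$, let $R_t$ be a probability kernel from $y_{1:t}$ to $E^t$. Suppose that
\begin{equation}\label{eq:FK}
R_t=(v_tR_{t-1})\otimes K_t
\end{equation}
for a function $v_t>0$ and a transition kernel $K_t$, both allowed to depend on $y_{1:t}$. Here $R_0$ is the point mass at the empty path and $v_1=1$. At time $t$, each of $N$ new paths independently chooses a parent with probability proportional to $\mathbf v_t$ and extends it with $\mathbf K_t$. Put
\[
V_t:=\prod_{s\le t}\frac1N\sum_{i=1}^N\mathbf v_s(\zeta^i_{s-1}),\qquad
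\Gamma_t:=\frac{V_t}N\sum_{i=1}^N\delta_{\zeta_t^i}.
\]
Let $\cF_t$ be generated by all of the data and by the paths up to time $t$. Then $V_t$ is $\cF_{t-1}$-measurable, and by construction
\begin{equation}\label{eq:unbiased}
\E[\Gamma_t(f)\mid\cF_{t-1}]=\Gamma_{t-1}(\mathbf v_t\mathbf K_tf),\qquad\text{so that}\qquad\E[\Gamma_t\mid\bY]=\mathbf R_t .
\end{equation}
The bootstrap filter is the case $R_t=P_t$, $K_t=M_t$ and $v_t=w_{t-1}$. For it, $V_t=W_{t-1}$ and $W_t=\Gamma_t(\mathbf w_t)$.

\begin{lem}\label{lem:survive}
Let $d^{-1}\log N\to\gamma$. Let $b_1,\dots,b_k$ be such that $\P(V_t>e^{d(\delta-b_t)})\to0$ for all $\delta>0$. Let $Q\in\cQ_k$ satisfy
\[
H(Q_t|R_t)<\gamma+b_t\qquad\text{for all }t\le k,
\]
and let $S=rR_k\in\cQ_k$ satisfy $H(Q|S)<\infty$. Then, for all $\delta>0$,
\[
\P\big(\Gamma_k(\mathbf r)\ge e^{-d(H(Q|S)+2\delta)}\big)\to1 .
\]
\end{lem}

\begin{proof}
We may assume that $H(Q_t|R_t)+3\delta<\gamma+b_t$ for all $t$. Let $\rho_t:=dQ_t/dR_t$ and $c_t:=e^{d(H(Q_t|R_t)+\delta)}$. Given the data, define the set of paths
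\[
A:=\big\{\boldsymbol\rho_t\le c_t\text{ for all }t\le k,\quad \boldsymbol\rho_k\le e^{d(H(Q|S)+\delta)}\,\mathbf r\big\}.
\]
Under $Q^{\otimes d}$, both $\log\boldsymbol\rho_t$ and $\log(\boldsymbol\rho_k/\mathbf r)$ are sums of $d$ i.i.d.\ integrable variables, with means $H(Q_t|R_t)$ and $H(Q|S)$. Let $m_0$ be the $Q^{\otimes d}$-probability of $A$ given the data. By the law of large numbers, $m_0\to1$ in probability.

Set $\varphi_k:=\boldsymbol\rho_k1_A$ and $\varphi_{t-1}:=\mathbf v_t\mathbf K_t\varphi_t$. By~\eqref{eq:FK}, $\varphi_t$ is the density with respect to $\mathbf R_t$ of the marginal of $1_A\mathbf Q$ on the first $t$ states. Therefore $\varphi_0=m_0$, and
\[
0\le\varphi_t\le\boldsymbol\rho_t1_{\{\boldsymbol\rho_t\le c_t\}}\le c_t\qquad\mathbf R_t\text{-a.e.}
\]
By~\eqref{eq:unbiased}, these bounds hold almost surely at the particles, and $m_t:=\Gamma_t(\varphi_t)$ is a nonnegative martingale with mean at most $1$.

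Given $\cF_{t-1}$, the variable $m_t/V_t$ is an average of $N$ i.i.d.\ variables in $[0,c_t]$ with mean $m_{t-1}/V_t$. Hence
\[
\E[(m_t-m_{t-1})^2\mid\cF_{t-1}]\le\frac{c_tV_t}N\,m_{t-1}.
\]
By the choice of $\delta$, the factor $c_tV_t/N$ tends to zero in probability, while $m_{t-1}$ is tight. The conditional Chebyshev inequality shows that $m_t-m_{t-1}\to0$, and so $m_k\to1$, in probability. Finally, $\Gamma_k(\mathbf r)\ge e^{-d(H(Q|S)+\delta)}m_k$ by the definition of $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first check uniform integrability.

\begin{lem}\label{lem:UI}
For the bootstrap filter, $\sup_{d,N}\E[\Lambda_t^2]<\infty$ for each $t\le n$.
\end{lem}

\begin{proof}
Since $\E W_t=1$, we have $\P(\Lambda_t<-u)\le e^{-du}$, which controls the negative part. By the convexity of $x\mapsto x^{-\theta}$,
\[
(W_t/W_{t-1})^{-\theta}\le\frac1N\sum_i\mathbf w_t(\zeta_t^i)^{-\theta}=\Gamma_t(\mathbf w_t^{-\theta})/W_{t-1}.
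\]
Taking logarithms gives
\[
\theta\Lambda_t\le(1+\theta)\Lambda_{t-1}+d^{-1}\log\Gamma_t(\mathbf w_t^{-\theta}).
\]
By~\eqref{eq:unbiased}, $\E\,\Gamma_t(\mathbf w_t^{-\theta})=C^d$, where $C$ is the quantity in~\eqref{eq:H}. The last term therefore exceeds $\log C+u$ with probability at most $e^{-du}$. The claim follows by induction on $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $k$, and assume that $\Lambda_t\to\ell_t$ in $L^1$ for all $t<k$. Let $Q^\circ$ be as in Lemma~\ref{lem:slater}.

For $\eps\in(0,1)$, the law $Q:=(1-\eps)Q^{(k)}+\eps Q^\circ$ satisfies the constraints in~\eqref{eq:rec} strictly. Apply Lemma~\ref{lem:survive} with $b_t=\ell_{t-1}$ and $S=\hP_k=w_kP_k$. With probability tending to one,
\[
\Lambda_k\le H(Q|\hP_k)+2\delta\le(1-\eps)\ell_k+\eps H(Q^\circ|\hP_k)+2\delta .
\]
As $\eps$ and $\delta$ are arbitrary, Lemma~\ref{lem:UI} gives
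\begin{equation}\label{eq:upper}
\E(\Lambda_k-\ell_k)_+\to0 .
\end{equation}

Now let $\zeta$ be the path drawn in (b). For $f\ge0$, identity~\eqref{eq:unbiased} gives
\[
\E[W_kf(\zeta,\bY_{1:k})]=\E\,\Gamma_k(\mathbf w_kf)=\hP_k^{\otimes d}(f).
\]
Since $\zeta_{1:t}$ is one of the paths at time $t$, it also gives
\[
\E\Big[\frac{W_{t-1}}Nf(\zeta_{1:t},\bY_{1:k})\Big]\le\E\,\Gamma_t(f)=P_t^{\otimes d}(f).
\]
Let $Q^{[d]}\in\cQ_k$ be the law in (b). By symmetry, it is the marginal of $(\zeta,\bY_{1:k})$ on each coordinate. Lemma~\ref{lem:ent} and (E2) yield
\[
H(Q^{[d]}|\hP_k)\le\E\Lambda_k,\qquad
H(Q^{[d]}_t|P_t)\le\frac{\log N}d+\E\Lambda_{t-1}=\gamma+\ell_{t-1}+o(1).
\]
We can therefore choose $\eps_d\to0$ so that $\widetilde Q:=(1-\eps_d)Q^{[d]}+\eps_dQ^\circ$ belongs to $\cA_k$ for large $d$. By (E3), convexity and~\eqref{eq:upper},
\[
\ell_k+H(\widetilde Q|Q^{(k)})\le H(\widetilde Q|\hP_k)\le\E\Lambda_k+o(1)\le\ell_k+o(1).
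\]
Thus $\E\Lambda_k\to\ell_k$, which together with~\eqref{eq:upper} proves (a). We also get $H(\widetilde Q|Q^{(k)})\to0$, and (b) follows from Pinsker's inequality.
\end{proof}

\section{Optimal particle schemes}\label{sec:opt}

\subsection{The convex problem}\label{sec:conv}

Let $\mu$ be the law of $Y_{1:n}$, and fix a version $\mu_t$ of the conditional law of $Y_{t+1:n}$ given $Y_{1:t}$. We extend $J_t$ to every law $Q$ on $E^n\times F^n$ by
\begin{equation}\label{eq:J}
J_t(Q):=H(Q_t\,|\,Q_{t,t}\otimes\mu_t),
\end{equation}
where $Q_{t,t}$ is the marginal law of $(x_{1:t},y_{1:t})$. On $\cQ_n$ this agrees with the earlier definition. Both arguments in~\eqref{eq:J} are linear and continuous in $Q$, so $J_t$ is convex and lower semicontinuous in total variation.

Let $\Pi:=M_1\otimes\dots\otimes M_n\in\cQ_n$ be the law under which the path follows the transition kernels without conditioning. Then $J_t(\Pi)=0$ for all $t$. Moreover, $\Pi$ is equivalent to $\hP_n$, because $\hP_n=w_1\cdots w_n\Pi$. Applying Lemma~\ref{lem:finite} and~\eqref{eq:bayes} at times $1,\dots,n$ in turn shows that $H(\Pi|\hP_n)<\infty$. By (E3), the minimum in~\eqref{eq:opt} is finite and is attained at a unique law $Q^*$.

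\begin{lem}\label{lem:compact}
Let $(Q^m)_{m\ge1}$ be laws on $E^n\times F^n$ whose $y$-marginals converge to $\mu$ in total variation. If $\limsup_mJ_t(Q^m)\le\gamma$ for all $t$, then $\liminf_mH(Q^m|\hP_n)\ge\ell_n^*(\gamma)$.
\end{lem}

\begin{proof}
Passing to a subsequence, we may assume that $H(Q^m|\hP_n)$ is bounded and converges to some $a$. The densities $dQ^m/d\hP_n$ are then uniformly integrable. By the Dunford--Pettis theorem and Mazur's lemma, there are convex combinations of $(Q^j)_{j\ge m}$ that converge in total variation, as $m\to\infty$, to a law $Q$. This law belongs to $\cQ_n$. Convexity and lower semicontinuity give $J_t(Q)\le\gamma$ and $H(Q|\hP_n)\le a$.
\end{proof}

\subsection{Lower bounds for all schemes}

\begin{lem}\label{lem:info}
Let $\zeta$ be a path chosen in any way from the final list of a scheme of size $N$. Let $B$ be an event of probability $\eta>0$, and let $R$ be the law of $(\zeta,\bY)$ given $B$. Then
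\[
J_t(R^{\av})\le d^{-1}\log(N/\eta)\qquad\text{for all }t\le n .
\]
\end{lem}

\begin{proof}
Let $\xi$ be drawn uniformly from $\zeta_t^1,\dots,\zeta_t^N$, and let $S$ be the unconditional law of $(\xi,\bY_{1:t})$. The list at time $t$ depends only on $\bY_{1:t}$ and the seed, so $(\xi,\bY)$ has law $S\otimes\boldsymbol\mu_t$. The path $\zeta_{1:t}$ belongs to this list, and therefore $R_t\le(N/\eta)\,S\otimes\boldsymbol\mu_t$. By the chain rule,
\[
\log(N/\eta)\ge H(R_t|S\otimes\boldsymbol\mu_t)\ge H(R_t|R_{t,t}\otimes\boldsymbol\mu_t).
\]
The right side is the mean relative entropy of the conditional law of $\bY_{t+1:n}$ given $(\zeta_{1:t},\bY_{1:t})$, with respect to the product measure $\boldsymbol\mu_t$. By (E2), it is at least the sum over $j$ of the same quantities for the future observations of coordinate $j$. By convexity, the $j$th term can only decrease if we condition on coordinate $j$ of $(\zeta_{1:t},\bY_{1:t})$ alone, and it then equals $J_t(R^j)$. Finally, $\sum_jJ_t(R^j)\ge d\,J_t(R^{\av})$.
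\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(a) and (b)]
Take $\eta=1$ in Lemma~\ref{lem:info}. Then $R^{\av}\in\cQ_n$ satisfies the constraints in~\eqref{eq:opt} with $\gamma=d^{-1}\log N$. By (E2),
\[
H(R|\hP_n^{\otimes d})\ge d\,H(R^{\av}|\hP_n)\ge d\,\ell_n^*(d^{-1}\log N),
\]
which is the second statement of (a). For a proper scheme, choose $\zeta$ with probabilities proportional to the weights, and arbitrarily if $W=0$. Then~\eqref{eq:proper} reads
\begin{equation}\label{eq:proper2}
\E[Wf(\zeta,\bY)]=\hP_n^{\otimes d}(f)\qquad\text{for all }f\ge0 .
\end{equation}
If $\P(W=0)>0$, then $\E\Lambda=\infty$. Otherwise Lemma~\ref{lem:ent} gives $H(R|\hP_n^{\otimes d})\le d\,\E\Lambda$. This proves (a).

Suppose that (b) fails. Then there are $a<\ell_n^*(\gamma)$ and $\eta>0$ such that $B:=\{\Lambda\le a\}$ has probability at least $\eta$ along a subsequence. Let $R$ be the law of $(\zeta,\bY)$ given $B$. By~\eqref{eq:proper2}, $R\le\eta^{-1}e^{da}\hP_n^{\otimes d}$, so (E2) gives
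\[
H(R^{\av}|\hP_n)\le a+d^{-1}\log(1/\eta).
\]
The $y$-marginal of $R$ is at most $\eta^{-1}\mu^{\otimes d}$. By (E2) and Pinsker's inequality, the $y$-marginal of $R^{\av}$ converges to $\mu$. Lemma~\ref{lem:info} gives $\limsup J_t(R^{\av})\le\gamma$. Lemma~\ref{lem:compact} now implies $a\ge\ell_n^*(\gamma)$, a contradiction.
\end{proof}

\subsection{Construction of an optimal scheme}\label{sec:constr}

The idea is to run a filter for the model whose joint law is $Q^*$, and to correct the weights only at the final time.

\begin{proof}[Proof of Theorem~\ref{thm:opt}(c)]
Fix $\eps\in(0,1)$ and let $Q:=(1-\eps)Q^*+\eps\Pi$. This law is equivalent to $\hP_n$, and
\begin{equation}\label{eq:Qeps}
J_t(Q)\le(1-\eps)\gamma,\qquad H(Q|\hP_n)\le\ell_n^*(\gamma)+\eps H(\Pi|\hP_n).
\end{equation}
Let $R_t$ be the conditional law of $x_{1:t}$ given $y_{1:t}$ under $Q$. Then $R_n=Q$ and $H(Q_t|R_t)=J_t(Q)$. Since $Q$ is equivalent to $\Pi$, each $R_t$ is equivalent to $M_1\otimes\dots\otimes M_t$ for almost every $y_{1:t}$. The marginal of $R_t$ on $E^{t-1}$ therefore has a positive density $v_t$ with respect to $R_{t-1}$. Disintegrating $R_t$ gives a kernel $K_t$ for which~\eqref{eq:FK} holds.

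The particle system of Section~\ref{sec:system} uses only $\bY_{1:t}$ at time $t$, so it is a scheme. Let $r:=d\hP_n/dQ$. By~\eqref{eq:unbiased}, the weights
\[
\omega^i:=Z_n\frac{V_n}N\,\mathbf r(\zeta_n^i)
\]
make this scheme proper, and $W=\Gamma_n(\mathbf r)$.

If $\gamma=0$, then $Q_t=R_t$ and $v_t=1$. With one particle, the output has conditional law $\mathbf Q$, and $\E\Lambda=H(Q|\hP_n)$ exactly.

If $\gamma>0$, we apply Lemma~\ref{lem:survive} with $S=\hP_n$ and $b_t=0$. The condition on $V_t$ follows from $\E V_t=1$ and Markov's inequality, and the entropy condition follows from~\eqref{eq:Qeps}. Hence $\Lambda\le H(Q|\hP_n)+2\delta$ with probability tending to one. To control the expectation, run this system with $N-1$ particles, add one independent path $\xi$ drawn from $\boldsymbol\Pi$ with weight $Z_n\,(d\widehat{\mathbf P}_n/d\boldsymbol\Pi)(\xi)$, and halve all the weights. The resulting scheme is proper, and its loss is larger by at most $d^{-1}\log2$. It also satisfies
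\[
\Lambda\le\frac{\log2}d+\frac1d\log\frac{d\boldsymbol\Pi}{d\widehat{\mathbf P}_n}(\xi).
\]
The last term is an average of i.i.d.\ integrable variables, so $\Lambda_+$ is uniformly integrable.

In both cases $\limsup_d\E\Lambda\le H(Q|\hP_n)$. By~\eqref{eq:Qeps}, letting $\eps$ tend to zero slowly with $d$ gives proper schemes with $\limsup_d\E\Lambda\le\ell_n^*(\gamma)$. Part (b) and the bound $\P(\Lambda<-u)\le e^{-du}$ give $\E(\Lambda-\ell_n^*(\gamma))_-\to0$. Together these prove convergence in $L^1$.
\end{proof}

\section{The phase transition}\label{sec:trans}

\subsection{Proof of Theorem~\ref{thm:transition}}

\begin{proof}[Proof of (a)]
By the Markov property, the true law $\hP_n$ satisfies
\[
H((\hP_n)_t|P_t)=I(X_t;Y_{t:n}\mid Y_{1:t-1}),\qquad J_t(\hP_n)=I(X_t;Y_{t+1:n}\mid Y_{1:t}).
\]
The minima in~\eqref{eq:rec} and~\eqref{eq:opt} are attained, so each vanishes exactly when $\hP_n$ satisfies its constraints. This proves the claim for $\ell_n^*$. Since $\ell_t\ge0$, it also shows that $\ell_n=0$ when $\gamma\ge\gamma_c$.

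For the converse, note that the marginal of $Q^{(k)}$ on $(x_{1:k-1},y_{1:k-1})$ belongs to $\cA_{k-1}$ and has relative entropy at most $\ell_k$ with respect to $\hP_{k-1}$. Hence $(\ell_k)$ is nondecreasing. If $\ell_n=0$, then every $\ell_t$ vanishes, and the condition $\hP_n\in\cA_n$ says that $\gamma\ge\gamma_c$.
\end{proof}

\begin{proof}[Proof of (b)]
We claim that $P_k\in\cA_k$. The constraint at time $k$ is trivial. If $k>1$, then $\ell_{k-1}=0$ implies $\hP_{k-1}\in\cA_{k-1}$, which gives the earlier constraints because $P_k=\hP_{k-1}\otimes M_k$. By Lemma~\ref{lem:finite} and (E3),
\[
P_k(-\log w_k)=H(P_k|\hP_k)\ge H(P_k|Q^{(k)})+\ell_k .
\]
On the other hand, (E1) gives
\[
H(P_k|Q^{(k)})\ge P_k(-\log w_k)-\log Q^{(k)}(1/w_k).
\]
It follows that $Q^{(k)}(1/w_k)\ge e^{\ell_k}>1$, whereas $\hP_k(1/w_k)=1$. Take $f:=\min(1/w_k,C)$ with $C$ large. By Theorem~\ref{thm:main}(b), the expected value of the filter's estimate of $f$ converges to $Q^{(k)}(f)$, which is larger than the true value $\hP_k(f)$.
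\end{proof}

\subsection{Proof of Proposition~\ref{prop:gauss}}

By the choice of $q$, the variance of $X_t$ is $p$ given $Y_{1:t-1}$, and is $s:=p/(1+p)$ given $Y_{1:t}$. Let $m_t:=\E[X_t\mid Y_{1:t}]$. As a function of $X_t=x$, the likelihood of $Y_{t+1:n}$ is proportional to $\exp(B_tx-\beta_tx^2/2)$. Here $B_t$ is linear in $Y_{t+1:n}$, it has law $\mathcal N(\beta_tX_t,\beta_t)$ given $(X_t,Y_{1:t})$, and
\[
\beta_n=0,\qquad\beta_t=\frac{1+\beta_{t+1}}{1+q(1+\beta_{t+1})}.
\]
As $n-t\to\infty$, $\beta_t$ increases to the positive fixed point $1/p$. Under the posterior,
\begin{equation}\label{eq:post}
X_t=\phi_tX_{t-1}+\sigma_t^2(Y_t+B_t)+\sigma_t\eta_t,
\end{equation}
where the $\eta_t$ are independent standard Gaussian variables, independent of $Y_{1:n}$. For $t\ge2$ we have $\sigma_t^2=q/(1+q(1+\beta_t))$ and $\phi_t=\sigma_t^2/q$. For $t=1$ we have $\sigma_1^2=p/(1+p(1+\beta_1))$ and $\phi_1=0$.

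\begin{proof}[Proof of (i)]
The two mutual informations at time $t$ are $\frac12\log(1+p(1+\beta_t))$ and $I_t:=\frac12\log(1+s\beta_t)$. Both are largest at $t=1$, and $\beta_1\uparrow1/p$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $Q\in\cQ_n$ satisfy $J_t(Q)=0$ for all $t$. Under $Q$, the conditional law $\nu_t$ of $x_t$ given $(x_{1:t-1},y_{1:n})$ does not depend on $y_{t+1:n}$. Given $(x_{1:t},y_{1:t})$, the variable $B_t$ has mean $\beta_tm_t$ and variance $\beta_t+s\beta_t^2$. Applying the chain rule to~\eqref{eq:post} and averaging over $B_t$, we get
\[
H(Q|\hP_n)=\sum_{t\le n}\E\,H\big(\nu_t\,\big|\,\mathcal N(\phi_tx_{t-1}+\sigma_t^2(y_t+\beta_tm_t),\sigma_t^2)\big)+\frac12\sum_{t\le n}\sigma_t^2(\beta_t+s\beta_t^2).
\]
The first sum vanishes exactly when $\nu_t$ is the displayed Gaussian law, and this choice does satisfy $J_t=0$. It is therefore the optimal proposal for one particle. (The classical ``optimal proposal'' is the same formula with $\beta_t$ replaced by $0$.) Hence $\ell_n^*(0)$ equals the second term. As $n-t\to\infty$ with $t\ge2$, we have $\sigma_t^2\to p^2/(1+p)^2$ and $\beta_t+s\beta_t^2\to(2+p)/(p(1+p))$, which gives (ii).
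\end{proof}

\begin{proof}[Proof of (iii)]
Let $(X',Y)$ have the optimal law $Q^*$, and define $\eta'$ by writing $X'$ in the form~\eqref{eq:post}. Talagrand's inequality~\cite{Ta} states that a law $\nu$ on $\mathbb R^n$ can be coupled with the standard Gaussian law at mean square distance at most $2H(\nu|\mathcal N(0,\mathrm{Id}))$. We apply it to the law of $\eta'$ given $Y$. (The coupling in~\cite{Ta} is built from conditional quantiles, so it is measurable in $Y$.) This gives a path $X$ with the posterior law and $\E|\eta'-\eta|^2\le2\ell_n^*(\gamma)$. Since $\sigma_t^2\le p$ and $0\le\phi_t\le1/(1+q)$, Young's convolution inequality yields
\begin{equation}\label{eq:T2}
\sum_{t\le n}\E(X_t'-X_t)^2\le\frac{2p(1+q)^2}{q^2}\,\ell_n^*(\gamma).
\end{equation}

For $t<n$, let $G:=(B_t-\beta_tm_t)/(\beta_t+s\beta_t^2)^{1/2}$. This is a standard Gaussian function of $Y_{1:n}$, independent of $Y_{1:t}$. Its best linear predictor from $X_t-m_t$ is $a(X_t-m_t)$ with $0<a\le s^{-1/2}$, and
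\[
\|G-a(X_t-m_t)\|_2=e^{-I_t}.
\]
On the other hand, $I(G;(X_t',Y_{1:t}))\le J_t(Q^*)\le\gamma$. A standard Gaussian variable cannot be predicted with mean square error below $e^{-2\gamma}$ from data that carry at most $\gamma$ nats about it~\cite[Chapter 10]{CT}. Therefore
\[
\|G-a(X_t'-m_t)\|_2\ge e^{-\gamma}.
\]
The triangle inequality gives $\E(X_t'-X_t)^2\ge s\,(e^{-\gamma}-e^{-I_t})_+^2$. We insert this in~\eqref{eq:T2} and use that $I_t\to\gamma_\infty$ as $n-t\to\infty$.
\end{proof}

\end{document}
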